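# Spin asymmetries in heavy quark production beyond next-to-leading order

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the longitudinal spin-spin asymmetry of heavy quark hadroproduction beyond next-to-leading order (NLO). For the pair mass distribution at any quark mass, soft gluons leave at most $n-1$ threshold logarithms in the $O(\alpha_S^n)$ correction to the gluon fusion asymmetry, compared with $2n$ in the cross-sections. At large $p_T$, the gluon splitting and flavor excitation logarithms that cancel the leading-order analyzing power of $-100\%$ drop out of the difference of unlike-sign and like-sign pairs, to all orders at leading logarithmic accuracy. We then obtain in closed form the complete soft and virtual next-to-next-to-leading order (NNLO) correction to the large-$p_T$ asymmetry, and resum its soft logarithms. For $b$ quarks at $90^\circ$ it gives $\hat a_{LL}=-1+\frac{18}{7}(\alpha_S/\pi)^2$. Finally, we derive all threshold-enhanced NNLO terms in the departure of the total cross-section asymmetry from $+1$.

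## I. Introduction

Data from polarized proton-proton collisions at RHIC indicate that gluons carry a sizable part of the proton spin, and global analyses of helicity distributions are now being taken to NNLO [1]. Heavy quark production is dominated by gluon fusion and offers an independent probe, for which a first measurement exists [2]. Its unpolarized cross-section is known at NNLO [3].

The leading-order (LO) spin dependence was studied by Contogouris *et al.* [4] and by Karliner and Robinett [5]. The latter showed that the analyzing power runs from $+1$ at threshold to $-1$ at large $p_T$. Using a cutoff model of the $2\to3$ processes, they found that gluon splitting and flavor excitation largely cancel the asymmetry at large $p_T$. The full NLO corrections were later computed by Bojak and Stratmann [6], and extended to pair correlations by Riedl, Schäfer and Stratmann [7]. Soft-gluon corrections have been studied for polarized lepto- and photoproduction of heavy quarks and for light hadron production [8]. To our knowledge, NLO remains the highest order available for polarized heavy quark hadroproduction.

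In this paper we go beyond that order by working with the ratio of the two helicity cross-sections, from which most of the difficult ingredients cancel. Sec. II treats soft gluons for arbitrary quark mass. Sec. III shows how to remove the cancellation of Ref. [5] and computes the large-$p_T$ asymmetry at NNLO. Sec. IV treats the total cross-section near threshold.

We use established factorization formulae and one-loop amplitudes, stated where they are needed. The NNLO results hold at leading power in the relevant threshold variable. We do not give the NNLO correction in general kinematics, or a numerical study with parton distributions.

## II. $2\to2$ processes and soft gluons

We write the partonic asymmetry as

$$
\hat a_{LL}=\frac{r-1}{r+1},\qquad r=\frac{\hat\sigma(++)}{\hat\sigma(+-)},\tag{1}
$$

where the signs are the incoming helicities. Let $m$ be the quark mass, $M$ the pair mass and $\Delta y$ the rapidity difference of the two quarks, and put $\chi=\tanh(\Delta y/2)$. In $2\to2$ kinematics $\chi=\beta\cos\theta^*$, with $\beta^2=1-4m^2/M^2$, and

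$$
t_1\equiv\frac{m^2-\hat t}{\hat s}=\frac{1-\chi}{2},\qquad u_1\equiv\frac{m^2-\hat u}{\hat s}=\frac{1+\chi}{2}.
$$

For $q\bar q\to Q\bar Q$, helicity conservation along the light quark line gives $r=0$ with any number of loops and soft gluons. We therefore concentrate on $g^ag^b\to Q\bar Q$. Its Born cross-sections [4,5] can be rearranged to give

$$
r_0=\frac{m^2(\hat s-2m^2)}{p_T^2(\hat s-2p_T^2)}.\tag{2}
$$

We use the orthonormal color basis proportional to $\delta^{ab}$, $d^{abc}T^c$ and $if^{abc}T^c$. In it

$$
T^aT^b=(\sqrt2,\sqrt5,3)/\sqrt3,\qquad T^bT^a=(\sqrt2,\sqrt5,-3)/\sqrt3 .\tag{3}
$$

For every spin configuration $h$, the tree amplitude is the abelian amplitude times $u_1T^aT^b+t_1T^bT^a$ [9]. The infrared-subtracted amplitudes at the scale $M$ thus have the form

$$
{\cal M}_h=A_h\,c+\frac{\alpha_S}{4\pi}{\cal M}^{(1)}_h+\dots,\qquad c=(\sqrt2,\sqrt5,3\chi),\tag{4}
$$

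with a color vector $c$ that does not depend on $h$. Here and in Sec. III, $\alpha_S=\alpha_S(M)$.

Take Mellin moments of $d\hat\sigma/dM\,d\Delta y$ in $M^2/\hat s$. At leading power, that is, up to terms of order $1/N$ times logarithms, they factorize [10]:

$$
\hat\sigma_\lambda(N)=E(N)\sum_h{\cal M}_h^\dagger\,S(N)\,{\cal M}_h .\tag{5}
$$

The sum runs over quark spins at fixed gluon helicities $\lambda$. The formula is usually quoted for the spin average. It holds for each $\lambda$, with the same $E$ and $S$, because eikonal couplings do not involve spin and the polarized and unpolarized gluon splitting functions agree at leading power [11].

The scalar $E$ contains all double logarithms. The Hermitian matrix $S$ is

$$
S=e^{-\eta G^\dagger}e^{-\eta G}+O(\alpha_S),\qquad
\eta=\frac{2}{b_0}\ln\frac{\alpha_S(M/\bar N)}{\alpha_S(M)}=\frac{\alpha_S}{\pi}\ln\bar N+\dots\tag{6}
$$

Here $\bar N=Ne^{\gamma_E}$, $b_0=11-2n_f/3$ for $n_f$ active flavors, and orders in $\alpha_S$ are counted at fixed $\eta$. The one-loop soft anomalous dimension [10], with its multiple of the identity absorbed in $E$, reads in our basis

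$$
G=\frac{3\xi}{2}\begin{pmatrix}0&0&0\\0&1&0\\0&0&1\end{pmatrix}
-\Delta y\begin{pmatrix}0&0&\sqrt2\\0&0&\sqrt5/2\\ \sqrt2&\sqrt5/2&0\end{pmatrix},\tag{7}
$$

$$
\xi=\ln\frac{t_1u_1M^2}{m^2}+i\pi-\frac{1+\beta^2}{2\beta}\left(\ln\frac{1+\beta}{1-\beta}-i\pi\right).
$$

Inserting Eqn. 4 into Eqn. 5 gives

$$
\hat\sigma_\lambda=E\,(c^\dagger Sc)\sum_h|A_h|^2\left[1+\frac{\alpha_S}{2\pi}{\rm Re}\frac{c^\dagger S\,d_\lambda}{c^\dagger Sc}+O(\alpha_S^2)\right],
\qquad d_\lambda=\frac{\sum_hA_h^*{\cal M}_h^{(1)}}{\sum_h|A_h|^2}.
$$

The factor $E\,c^\dagger Sc$, with all its higher-order corrections, is the same for both helicities. With $d=d_{++}-d_{+-}$ we find

$$
\frac{r}{r_0}=1+\frac{\alpha_S}{2\pi}\,{\rm Re}\,\frac{(e^{-\eta G}c)^\dagger\,e^{-\eta G}d}{|e^{-\eta G}c|^2}+O(\alpha_S^2).\tag{8}
$$

Thus every term $\alpha_S^n\ln^kN$ with $n\geq1$ and $n\le k\le2n$ cancels in the asymmetry, and Eqn. 8 sums all terms with $k=n-1$. This is next-to-next-to-leading logarithmic accuracy. It requires neither the one-loop soft function nor the two-loop anomalous dimension, only the known one-loop amplitudes [12].

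In particular, the NNLO term contains a single logarithm. Since $G$ is symmetric and $c$ is real, expansion of Eqn. 8 gives

$$
\left.\frac{r}{r_0}\right|_{\alpha_S^2}=-\frac{\alpha_S^2}{\pi^2}\,\frac{\ln N}{|c|^2}\;c^T\!\left({\rm Re}\,G-\frac{c^T({\rm Re}\,G)\,c}{|c|^2}\right){\rm Re}\,d+\text{const}.\tag{9}
$$

The part of the $K$ factor due to leading and next-to-leading soft logarithms therefore does not dilute the gluon fusion asymmetry at any $p_T$.

## III. Collinear logarithms and NNLO corrections at large $p_T$

For $p_T\gg m$ there are also terms $\alpha_S^n\ln^n(p_T/m)$. They include the gluon splitting and flavor excitation contributions of Ref. [5], which inherit the positive asymmetry of $t$-channel gluon exchange. Consider the combination of two-particle inclusive spectra

$$
d\sigma^-=d\sigma(Q\bar Q)+d\sigma(\bar QQ)-d\sigma(QQ)-d\sigma(\bar Q\bar Q)\tag{10}
$$

at fixed $M\gg m$ and $\Delta y$. In a calculation with only light incoming partons, like-sign pairs first occur at $O(\alpha_S^4)$. Through NLO, Eqn. 10 is therefore the ordinary pair distribution of Ref. [7]. Charge differences are a familiar way to remove gluon fragmentation in semi-inclusive lepton scattering [13] and in $W$ plus charm measurements.

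Up to powers of $m/p_T$, each spectrum is a convolution of parton densities (including a heavy quark density $Q=\bar Q$), massless hard cross-sections and perturbative fragmentation functions [14]. With $D_k^-=D_k^Q-D_k^{\bar Q}$,

$$
d\sigma^-=-\sum_{ijkl}f_i\otimes f_j\otimes d\hat\sigma_{ij\to kl}\otimes D^-_k\otimes D^-_l .\tag{11}
$$

Charge conjugation gives $D_g^-=0$ and $D^-_{\bar Q}=-D^-_Q$ to all orders. For a light quark, $D_q^-$ requires three gluons between the light and heavy quark lines, and so starts at $\alpha_S^3\ln(p_T/m)$, as in the analogous spacelike case [15].

At leading logarithmic accuracy the hard cross-sections are of Born order, and both outgoing partons must be heavy. The processes $gg\to gg$, $qg\to qg$, $Qg\to Qg$ and $Qq\to Qq$ all disappear. Only $gg,\,q\bar q\to Q\bar Q$ and the scattering of two incoming heavy quarks remain.

The first two have no like-helicity cross-section. For the last, the color-averaged like-helicity matrix elements are, in units of $g^4$,

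$$
|{\cal M}|^2_{Q\bar Q\to Q\bar Q}=\frac{8}{9t_1^2},\qquad
|{\cal M}|^2_{QQ\to QQ}=\frac89\left(\frac1{t_1^2}+\frac1{u_1^2}\right)-\frac{16}{27\,t_1u_1}.
$$

Eqn. 10 adds the first expression to its image under $t_1\leftrightarrow u_1$ and subtracts the second. The squared gluon exchange terms cancel, leaving $64/[27(1-\chi^2)]$. For opposite helicities they cancel in the same way, leaving the positive quantity

$$
\frac{16}{9}(t_1^2+u_1^2)+\frac{16}{27}\left(\frac{u_1^2}{t_1}+\frac{t_1^2}{u_1}\right).
$$

In the same normalization, gluon fusion contributes $(1+\chi^2)(7+9\chi^2)/[24(1-\chi^2)]$ for opposite helicities. The ratio of the like-helicity to the opposite-helicity integrand in Eqn. 11 is therefore at most

$$
\frac{512}{9(1+\chi^2)(7+9\chi^2)}\,\frac{Q(x_1)Q(x_2)}{g(x_1)g(x_2)} .
$$

Define the average analyzing power as in Ref. [5], by weighting the partonic asymmetries with unpolarized densities. Since $D_Q^-\geq0$ at this accuracy, we obtain, to all orders in $\alpha_S\ln(p_T/m)$,

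$$
0\le1+\langle\hat a_{LL}\rangle\le\frac{1024}{63}\,\max_x\left[\frac{Q(x)}{g(x)}\right]^2,\tag{12}
$$

where the maximum is over the momentum fractions probed. If $Q/g\le0.02$, for example, the right side is below $0.007$. The logarithms that cancel the inclusive asymmetry leave the analyzing power of $d\sigma^-$ essentially at $-100\%$.

We now ask when the gluon fusion asymmetry itself departs from $-1$. At large $N$ the massless hard cross-section again has the form of Eqn. 5 [16], and the fragmentation functions become part of the common factor $E$. The matrix $G$ is the $m\to0$ limit of Eqn. 7, in which

$$
\xi=\ln\frac{1-\chi^2}{4}+2\pi i .\tag{13}
$$

The like-helicity tree amplitudes now vanish. Hence $\hat\sigma_{++}$ has no leading-power term at NLO, and at NNLO its two-loop amplitude has nothing to interfere with. The whole NNLO term is the square of a finite one-loop amplitude. The corresponding mechanism in $\gamma\gamma\to b\bar b$ was studied by Jikia and Tkabladze [17].

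Take all particles outgoing, with antiquark $1^-$, quark $2^+$ and gluons $3^+,4^+$. The one-loop amplitude is [18]

$$
g^2\frac{\alpha_S}{4\pi}\left[T^{a_3}T^{a_4}B_{34}+T^{a_4}T^{a_3}B_{43}\right],
$$

$$
B_{34}=-i\,\frac{\langle12\rangle[24]}{\langle23\rangle\langle34\rangle}\left[\frac12\left(N_c+\frac1{N_c}\right)+\frac{N_c-n_f}{3}\,\frac{s_{23}}{s_{12}}\right].\tag{14}
$$

There is no separate $\delta^{a_3a_4}$ term, and $n_f$ includes the heavy flavor. In the same normalization, the tree coefficient of $g^2T^{a_3}T^{a_4}$ for gluons $3^-,4^+$ is $i\langle13\rangle^3/(\langle12\rangle\langle34\rangle\langle41\rangle)$.

We have $s_{23}/s_{12}=-t_1$. The spinor factor in Eqn. 14 has modulus $\sqrt{u_1/t_1}$, and is multiplied by $-t_1/u_1$ under $3\leftrightarrow4$. For $N_c=3$ the color sum is therefore, up to a phase,

$$
\frac{1}{\sqrt{t_1u_1}}\left\{\frac53\left(u_1T^aT^b-t_1T^bT^a\right)+\frac{n_f-3}{3}\,t_1u_1\,[T^a,T^b]\right\}=\frac{f}{2\sqrt{3t_1u_1}},
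$$

where, by Eqn. 3,

$$
f=\left(\tfrac{10}{3}\sqrt2\,\chi,\;\;\tfrac{10}{3}\sqrt5\,\chi,\;\;10+(n_f-3)(1-\chi^2)\right).\tag{15}
$$

The other quark helicity follows by charge conjugation. This reverses the order of the generators and exchanges $t_1$ and $u_1$, so it gives the same vector up to a sign.

The two opposite-helicity tree amplitudes are $\sqrt{u_1/t_1}\;c/\sqrt3$ and $\sqrt{t_1/u_1}\;c/\sqrt3$, up to phases. Substituting in Eqn. 5 and using $t_1^2+u_1^2=(1+\chi^2)/2$, we obtain

$$
r=\left(\frac{\alpha_S}{4\pi}\right)^2\frac{|e^{-\eta G}f|^2}{(1+\chi^2)\,|e^{-\eta G}c|^2}\,\bigl[1+O(\alpha_S)\bigr].\tag{16}
$$

This sums all terms $\alpha_S^{n+2}\ln^nN$, which are the leading ones. Setting $\eta=0$ gives the complete leading-power asymmetry through NNLO:

$$
\boxed{\;\hat a_{LL}=-1+\frac{\alpha_S^2}{8\pi^2}\;\frac{\frac{700}{9}\chi^2+\left[10+(n_f-3)(1-\chi^2)\right]^2}{(1+\chi^2)(7+9\chi^2)}\;}\tag{17}
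$$

The resummed form assumes $M/N\gg m$. Eqn. 17 holds for either order of the limits $m\to0$ and $N\to\infty$, because massive one-loop amplitudes reduce to massless ones times a spin-independent factor [19]. Multiplying it by the unpolarized result [20] gives the polarized NNLO soft and virtual cross-section at large $p_T$, including its $N$-independent term.

For $n_f=5$ the last fraction in Eqn. 17 is

$$
\frac{144+\frac{268}{9}\chi^2+4\chi^4}{7+16\chi^2+9\chi^4},
$$

which is largest at $\chi=0$. There $G$ is diagonal, and Eqn. 16 gives

$$
1+\hat a_{LL}=\left(\frac{\alpha_S}{\pi}\right)^2\frac{18\rho}{2+5\rho},\qquad
\rho=\left[\frac{\alpha_S(M/\bar N)}{\alpha_S(M)}\right]^{12\ln2/b_0}.\tag{18}
$$

The coefficient is $18/7$ at NNLO and stays below $18/5$ after resummation. For $\alpha_S=0.2$ these values correspond to $\hat a_{LL}=-0.990$ and $-0.985$.

In applications, the power-suppressed LO and NLO terms [7] must be added. The Born mass correction to $\hat a_{LL}$ at $90^\circ$ is about $4m^2/p_T^2$, and for this coupling it exceeds the NNLO term up to $p_T\approx20m$.

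## IV. NNLO corrections near threshold

We turn to the total gluon fusion cross-section. Now $\beta^2=1-4m^2/\hat s$, $\alpha_S=\alpha_S(\mu)$, and $n_f$ counts light flavors only. Averaging Eqn. 2 over angles at small $\beta$ gives $1/r_0=\frac43\beta^2$. The asymmetry is thus $\hat A_{LL}=1-\frac83\beta^2+\dots$, in agreement with Eqn. 11 of Ref. [5]. That paper left open whether the value $+1$ survives radiative corrections, and Ref. [6] found that it does at NLO.

Opposite-helicity gluons have $|J_z|=2$ and cannot produce an $S$-wave pair at short distance. The lowest available state is ${}^3P_2$. Its parity is even, so Bose symmetry restricts the gluons to the singlet and the symmetric octet. Reaching an $S$ wave through non-eikonal soft emission costs at least a factor $\beta^2$ in the amplitude.

Order by order, $\hat\sigma(+-)$ is therefore suppressed by $\beta^2$, and $\hat\sigma(++)$ is at leading power twice the unpolarized ${}^1S_0$ cross-section of Ref. [21]. To find $1-\hat A_{LL}$ we need the ${}^3P_2$ cross-section to the same relative accuracy. In unpolarized production this wave has been included with the leading Coulomb potential and next-to-leading soft logarithms [22], which is not sufficient here.

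In moments with respect to $4m^2/\hat s$, the cross-section for orbital momentum $l=0,1$ factorizes as [23]

$$
\hat\sigma_l(N)=\sum_{R=1,8}H_{l,R}\,J_{l,R}(N)\,W_R(N).\tag{19}
$$

Here $H$ is the hard coefficient and $J$ describes the potential interaction of the pair. The soft function $W_R$ depends only on the color $R$ of the pair. Since $c\to(\sqrt2,\sqrt5,0)$, both waves have the Born color weights $w_1=2/7$ and $w_8=5/7$.

A correction to Eqn. 19 of relative order $\beta$ could combine with a Coulomb factor $\alpha_S/\beta$ to give an NNLO logarithm. For the $S$ wave this is excluded in Ref. [21], and the argument extends to our case.

Corrections of relative order $\beta$ to the ${}^3P_2$ amplitude come from the chromoelectric dipole vertex, from $D$-wave production, and from $S$-wave production with an extra soft field or derivative. Each leaves the pair with even $l$. Its interference with the leading amplitude vanishes on integration over the direction of the relative momentum. Subleading couplings to the incoming gluons that are odd in transverse momentum vanish by rotational symmetry about the beam, which also holds at fixed helicities. Finally, the mixing with short-distance ${}^3S_1$ production found in two-loop $P$-wave form factors [24] cannot occur for $|J_z|=2$.

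It remains to compute $J$. Write the Coulomb potential as $V=-C\alpha_S/x$, where $x$ is the separation, $C=4/3$ for the singlet and $C=-1/6$ for the octet. Up to an $O(\alpha_S^2)$ constant in the braces,

$$
J_l\propto\beta^{2l+1}\left\{1+\frac{\pi C\alpha_S}{2\beta}\left[1+\frac{\alpha_S}{4\pi}\left(a_1-b_0\ln\frac{4m^2\beta^2}{\mu^2}+2l\,b_0\right)\right]+\frac{(\pi^2+3l)C^2\alpha_S^2}{12\beta^2}+\alpha_S^2\gamma_l\ln\beta\right\},\tag{20}
$$

with $a_1=31/3-10n_f/9$. The case $l=0$, with $\gamma_0=-3C-2C^2$, is given in Ref. [21]. The three changes for $l=1$ arise as follows; for the first two, compare Ref. [25].

First, the $P$-wave Sommerfeld factor is the $S$-wave factor times $1+(C\alpha_S/2\beta)^2$. This gives the $1/\beta^2$ term.

Second, the first-order effect of a potential is proportional to $\int dx\,V(x)\hat\jmath_l(px)\hat n_l(px)$, where $\hat\jmath_l,\hat n_l$ are Riccati-Bessel functions and $p=m\beta$. The potential $(\mu^2/q^2)^\epsilon/q^2$ corresponds to $V\propto x^{2\epsilon-1}$, for which the integral depends on $l$ only through $\Gamma(l+1+\epsilon)/\Gamma(l+1-\epsilon)$. The ratio of $l=1$ to $l=0$ is $1+2\epsilon+\dots$. The running coupling term of the potential is $b_0$ times the derivative at $\epsilon=0$, so it acquires the extra $2b_0$.

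Third, $\gamma_1$ comes from the non-Coulomb terms of the Hamiltonian [21,26]. Omitting contact terms, which vanish in a $P$ wave, these are

$$
-\frac{p^4}{4m^3}+\frac{\{p^2,V\}}{2m^2}+\frac{\alpha_S^2\,(C^2-6C)}{4mx^2}+\frac{C\alpha_S}{m^2x^3}\left(\frac32\,{\bf L}\cdot{\bf S}+\frac14S_{12}\right).
$$

By the equation of motion, the first two contribute $-\frac54V^2/m$ to the $1/x^2$ potential. For ${}^3P_2$ we have ${\bf L}\cdot{\bf S}=1$ and $S_{12}=-2/5$, and mixing with ${}^3F_2$ is power suppressed. At small $x$ the radial equation is

$$
u''-\frac{2u}{x^2}=\left[-\frac{mC\alpha_S}{x}-\frac{\alpha_S^2(C^2+\frac32C)}{x^2}+\frac{7C\alpha_S}{5mx^3}\right]u .
$$

Substitute $u=x^2(1+k_1x+k_{-1}/x+\nu\ln x+\dots)$. At first order $k_1=-mC\alpha_S/4$ and $k_{-1}=-7C\alpha_S/(10m)$. The $x^0$ terms at second order then give

$$
3\nu=\alpha_S^2\left(\frac7{10}C^2-\frac7{20}C^2-C^2-\frac32C\right).
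$$

The pair is produced at $x\sim1/m$, while the wave function is normalized at $x\sim1/(m\beta)$. The rate thus contains the logarithm $2\nu\ln\beta$, and

$$
\gamma_1=-C-\frac{13}{30}C^2.\tag{21}
$$

For the singlet this reproduces the known anomalous dimension of the ${}^3P_2$ current [27].

At large $N$ the moment of $\beta^k$ is $\Gamma(1+k/2)N^{-1-k/2}$, so the Born ratio is $1/r_0=2/N$. Put

$$
a=\frac{\alpha_S}{\pi},\qquad X=\alpha_S\sqrt{\pi N},\qquad \ell=\ln\frac{\bar N\mu^2}{4m^2}.
$$

The moments of Eqn. 20, divided by their Born values, are

$$
\begin{aligned}
j_0&=1+CX\left[1+\tfrac a4(a_1+b_0\ell)\right]+\tfrac{\pi}{6}C^2X^2-\tfrac12\alpha_S^2\gamma_0\ln N,\\
j_1&=1+\tfrac23CX\left[1+\tfrac a4(a_1+b_0\ell+b_0)\right]+\tfrac{\pi^2+3}{18\pi}C^2X^2-\tfrac12\alpha_S^2\gamma_1\ln N.
\end{aligned}\tag{22}
$$

Only two pieces of NLO information are needed from $H$ and $W$. Apart from Coulomb terms, the octet and singlet $S$-wave corrections differ by $\frac34a\,(-8\ln\beta+16-8\ln2-\pi^2/2)$, according to Eqn. B.6 of Ref. [21]. In moments this difference is $a\,\omega$, with

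$$
\omega=3\left(\ln\bar N+2-\frac{\pi^2}{8}\right).
$$

Also, $H_{1,R}/H_{0,R}$ is its Born value times $1+a\,\delta_R$. The constant $\delta_R$ is the difference of the one-loop virtual corrections to $gg\to{}^3P_2^{[R]}$ and $gg\to{}^1S_0^{[R]}$, each normalized to its Born rate, in units of $\alpha_S/\pi$. Both are given in Ref. [28], and their singular parts cancel in the difference. We write $\bar\delta=(2\delta_1+5\delta_8)/7$ and $\delta'=\delta_8-\delta_1$.

To sum over color we use

$$
\ln\sum_Rw_Re^{v_R}=\sum_Rw_Rv_R+\frac5{49}(v_8-v_1)^2+\dots
$$

In the first term on the right, the soft function cancels between the two waves. The color averages needed there are $\sum_R w_RC=11/42$ and $\sum_R w_RC^2=19/36$. In the second term, $v_8-v_1$ equals $a\omega-\frac32X$ for the $S$ wave and $a(\omega+\delta')-X$ for the $P$ wave. Subtracting the two waves gives

$$
\frac{1-\hat A_{LL}}{1+\hat A_{LL}}=\frac2N\,\exp\left(\Phi_1+\Phi_2+\dots\right),\qquad \Phi_1=-\frac{11}{126}X+a\,\bar\delta,\tag{23}
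$$

$$
\begin{aligned}
\Phi_2={}&\left[\frac{19\,(3+5\pi-2\pi^2)}{648\pi}-\frac{25}{196}\right]X^2\\
&+\left[\frac{11}{504}\,(2b_0-a_1-b_0\ell)+\frac5{49}\,(\omega-2\delta')\right]aX\\
&+\left[\frac{30}{49}\,\delta'-\frac{10211}{15120}\,\pi^2\right]a^2\ln N+O(a^2N^0).
\end{aligned}\tag{24}
$$

Eqn. 24 contains every NNLO term in the exponent that grows with $N$. As a check, its dependence on $\mu$ through $\ell$ compensates that of $X$ in $\Phi_1$. The terms $\alpha_S^2\ln^kN$ with $k=2,3,4$, and $\alpha_S^2\sqrt N\ln^2N$, occur in each cross-section but cancel in the asymmetry. The coefficient of the leading Coulomb term $X^2$ is only $-0.137$. As with any fixed-order threshold expansion, the result applies for $N\gg1$ and $X\lesssim1$.

## V. Conclusions

We have obtained NNLO results for the heavy quark spin asymmetry in both limits in which it is maximal at leading order. At large $p_T$, Eqn. 17 is the complete soft and virtual correction, and Eqn. 16 resums its logarithms. Near threshold, Eqn. 24 gives all enhanced terms. Between these limits, Eqn. 8 shows that soft gluons first affect the asymmetry at next-to-next-to-leading logarithmic order.

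The cancellation found by Karliner and Robinett remains a feature of the single-quark spectrum, but it can be avoided. In the difference of unlike-sign and like-sign pairs, the leading logarithms responsible for it are absent to all orders, apart from the interference term bounded in Eqn. 12. The expectation of Ref. [5] that virtual corrections preserve $\hat a_{LL}=-1$ holds at NLO and first fails at NNLO, by about one percent.

We have not determined the NNLO terms suppressed by powers of $1/N$, or the constants in Eqns. 9 and 24. These would be needed for a full NNLO analysis of RHIC data, where $N$ and $p_T/m$ are moderate.
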